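\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title[Energy Scaling and the Rigidity Threshold]{On the Energy Scaling Behaviour and the Rigidity Threshold of Multi-Well Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article we consider finitely many energy wells without rank-one connections. We prove that the best scaling exponent of the singularly perturbed energy equals the Sobolev regularity at which the differential inclusion passes from flexibility to rigidity. The same number is the largest codimension of a phase boundary, and it is always strictly smaller than one. This holds in every dimension, with or without frame indifference. We also show that the thresholds of sets of $24$ matrices in $\R^{2\times2}$ are dense in $(0,1)$. The lower bounds rest on a stopping time argument which extracts exact solutions from low energy states. The examples are perturbations of Tartar squares.
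\end{abstract}

\maketitle

\section{Introduction}

In this article we compare two ways of measuring how rigid a multi-well problem is. The first is the regularity which non-trivial stress-free deformations can have. The second is the rate at which the sum of an elastic and a small surface energy can tend to zero. Rüland, Taylor and Zillinger \cite{RTZ19} observed that lower bounds for the energy limit the regularity. This led Rüland and Tribuzio \cite{RT22} to study scaling laws as a route to the dichotomy between rigidity and flexibility in models for shape-memory alloys, beginning with the Tartar square.

Two questions underlie this programme. Does the scaling law locate the transition from flexibility to rigidity, or does it only bound it? Can the transition occur at a fractional regularity, strictly between $L^\infty$ and $BV$? We answer both for wells without rank-one connections.

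\subsection{The stress-free setting and the rigidity threshold}

Let $n\ge2$, $Q=(0,1)^n$ and
\[
K=K_1\cup\dots\cup K_N\subset\R^{m\times n},\qquad N\geq 2 .
\]
The \emph{wells} $K_j$ are pairwise disjoint. Each is either a non-empty compact convex set, for instance a single matrix, or of the form $SO(n)U$ with $m=n$ and $\det U>0$. We say that $K$ has \emph{no rank-one connections} if $\operatorname{rank}(A-B)\ge2$ whenever $A$ and $B$ lie in different wells.

A \emph{phase indicator} is a measurable map $\chi=(\chi_1,\dots,\chi_N)$ with $\chi_j\in\{0,1\}$ and $\sum_j\chi_j=1$. An \emph{exact solution} is a Lipschitz map $u:Q\to\R^m$ with
\begin{equation}\label{eq:incl}
\nabla u\in K\quad\text{a.e. in }Q .
\end{equation}
Its phase indicator is given by $\chi_j=1_{\{\nabla u\in K_j\}}$, and $u$ is \emph{trivial} if $\chi$ is constant. Its \emph{phase boundary} $\p_*\chi$ is the set of points of $Q$ at which no phase has density one.

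Without rank-one connections, exact solutions with $\chi\in BV$ are trivial (see Lemma \ref{lem:flat}). For the Tartar square, and for any four matrices without rank-one connections, all exact solutions are trivial \cite{CK02}. For five matrices this fails, as shown by Kirchheim and Preiss \cite{K03} (see also \cite{K01,FS18}). We therefore define the \emph{rigidity threshold}
\[
\sigma(K):=\sup\{s\in(0,1):\ \text{there is a non-trivial exact solution with }\chi\in W^{s,1}(Q)\},
\]
where $\sup\emptyset:=0$. For a phase indicator, finiteness of the Gagliardo seminorm of $W^{s,p}$ depends only on the product $sp$. Hence \eqref{eq:incl} is rigid in $W^{s,p}$ for $sp>\sigma(K)$ and has non-trivial solutions for $sp<\sigma(K)$. If $K$ is finite, then $\chi$ and $\nabla u$ have the same regularity, and trivial means affine.

\subsection{The singularly perturbed problem and its scaling exponent}

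For $u\in H^1(Q;\R^m)$, a phase indicator $\chi$ and $\epsilon\in(0,1]$ we set
\[
E_{el}(u,\chi):=\sum_{j=1}^N\int_Q\chi_j\dist^2(\nabla u,K_j)\,dx,\qquad
E_{surf}(\chi):=\sum_{j=1}^N|D\chi_j|(Q),
\]
and $E_\epsilon(u,\chi):=E_{el}(u,\chi)+\epsilon E_{surf}(\chi)$. For the Tartar square this is the energy of \cite{RT22}. We denote by $E_\epsilon(F)$ its infimum under the constraint $\int_Q\nabla u\,dx=F$. We write $E^{\rm per}_\epsilon(F)$ and $E^{\rm aff}_\epsilon(F)$ for the infima when $u-Fx$ is periodic or vanishes on $\p Q$, respectively. Thus $E_\epsilon(F)\le E^{\rm per}_\epsilon(F)\le E_\epsilon^{\rm aff}(F)$.

Our first main result identifies the threshold with a scaling exponent.

\begin{thm}\label{thm:main}
Let $K$ be as above and $\sigma=\sigma(K)$.
\begin{itemize}
\item[(i)] We have $\sigma<1$ if and only if $K$ has no rank-one connections.
\end{itemize}
Assume that $K$ has no rank-one connections.
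\begin{itemize}
\item[(ii)] For every $s\in(\sigma,1)$ there is $c_s>0$ such that
\[
E_\epsilon(F)\ge c_s\,\epsilon^{s}\dist^2(F,K)\qquad\text{for all }F\in\R^{m\times n},\ \epsilon\in(0,1].
\]
\item[(iii)] If $\sigma>0$, there is an exact solution $u_*$ with mean gradient $F_*\notin K$ whose phase indicator lies in $W^{s,1}(Q)$ for all $s<\sigma$, and
\[
E_\epsilon(F_*)\le\inf_\chi E_\epsilon(u_*,\chi)\le C\epsilon^{\sigma}\qquad\text{for all }\epsilon\in(0,1].
\]
\item[(iv)] The phase boundary of every non-trivial exact solution has Hausdorff dimension at least $n-\sigma$. If $\sigma>0$, equality holds for $u_*$.
\end{itemize}
\end{thm}

There are thus two cases. If $\sigma=0$, the energy decays more slowly than any power of $\epsilon$ for every $F\notin K$. This feature of the Tartar square is therefore shared by every $K$ which has only trivial exact solutions. The Tartar square also shows that (ii) may fail for $s=\sigma$. If $\sigma>0$, then
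\[
E_\epsilon(F_*)=\epsilon^{\sigma+o(1)},
\]
and the same law holds for the Dirichlet problem with the boundary values of $u_*$. In both cases rigidity extends strictly below $BV$. For example, the phase boundary of every non-affine solution of the five-gradient problem of \cite{K03} has dimension at least $1+c$, where $c>0$ depends only on the five matrices.

Our second main result shows that the threshold can lie in any subinterval of $(0,1)$.

\begin{thm}\label{thm:dense}
Let $n=m=2$ and $0<\alpha<\beta<1$. There are a set $K$ of $24$ matrices without rank-one connections and an open neighbourhood $\mathcal V$ of $0$, disjoint from $K$, such that $\alpha\le\sigma(K)<\beta$ and the following hold.
\begin{itemize}
\item[(i)] Every exact solution with $\nabla u\in W^{s,p}(Q)$ and $sp\ge\beta$ is affine.
\item[(ii)] For every $F\in\mathcal V$ there are infinitely many exact solutions with $u=Fx$ on $\p Q$ and with $\nabla u\in W^{s,p}(Q)$ whenever $sp\le\alpha$.
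\item[(iii)] For every $F\in\mathcal V$ there are $c,C>0$ with $c\,\epsilon^\beta\le E^{\rm per}_\epsilon(F)\le E_\epsilon^{\rm aff}(F)\le C\epsilon^\alpha$ for $\epsilon\in(0,1]$.
\end{itemize}
\end{thm}

Here and below $s\in(0,1)$ and $p\in[1,\infty)$. The sets in Theorem \ref{thm:dense} are obtained from a Tartar square with arms of length $\lambda$ by replacing each well with six matrices at distance of order $\kappa\ll\lambda$. Each order of lamination then reduces the untreated volume by a factor $\lambda$ and the length scale by a factor $\kappa$. We prove that no solution does substantially better, so that $\sigma$ is close to $\log\lambda/\log\kappa$.

We record three consequences.

\begin{cor}\label{cor:main}
\begin{itemize}
\item[(a)] Let $K$ consist of all matrices whose entries differ by at most $2\kappa$ from those of one of the Tartar matrices $\pm\diag(3,-1)$, $\pm\diag(1,3)$. For small $\kappa$ we have $c\,|\log\kappa|^{-1}\le\sigma(K)\le C|\log\kappa|^{-1}$.
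\item[(b)] For every $\alpha\in(0,1)$ there is a frame-indifferent set $K=\bigcup_{j=1}^{24}SO(3)U_j$ with $\alpha\le\sigma(K)<1$.
\item[(c)] For every $\theta\in(0,1)$ there is a locally finite set $K\subset\R^{2\times2}$ such that \eqref{eq:incl} has non-affine Lipschitz solutions with $\nabla u\in W^{s,p}(Q)$ if and only if $sp<\theta$.
\end{itemize}
\end{cor}

Some questions remain open. We do not know whether every $\theta\in(0,1)$ is the threshold of a \emph{finite} set, or whether the affine and periodic energies in Theorem \ref{thm:dense} have exactly the exponent $\sigma(K)$. In the presence of rank-one connections, simple laminates give $\sigma=1$, and Theorem \ref{thm:main} does not address the regularity of the non-laminar solutions.

\subsection{Relation to the literature}

The model case of the dichotomy is the two-well problem, which is rigid in $BV$ \cite{DM95} and flexible in $L^\infty$ \cite{MS99}. Convex integration solutions with a small positive Sobolev regularity were constructed in \cite{RZZ18,DPR20}, where this regularity is also related to the dimension of the singular set. The passage from regular solutions to low energy states is the observation of \cite{RTZ19}. The main point of Theorem \ref{thm:main} is the converse. We are not aware of an earlier multi-well problem for which the threshold is known to lie strictly between $0$ and $1$.

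Scaling laws for microstructures go back to Kohn and Müller \cite{KM94}. For laminates of finite order they are algebraic \cite{RT23}. For the Tartar square, the upper bound $\exp(-c|\log\epsilon|^{1/2})$ is due to Winter and Chipot \cite{W97,C99}. An almost matching lower bound was proved in \cite{RT22}, and Machill \cite{M26} removed the loss in the power of the logarithm. These lower bounds use the algebraic structure of the wells. Theorem \ref{thm:main} uses no such structure, but it only determines the algebraic part of the scaling law.

Several ideas in our proofs have antecedents. Ball and James \cite{BJ15} combine a covering argument with compactness to estimate transition layers between incompatible sets. Our selection of blow-ups is in the spirit of Furstenberg's microsets \cite{F08}. The dimension gap in Theorem \ref{thm:main} resembles that for wiggly sets \cite{BJ97}. Our construction uses the scalar pyramids of Cellina and Friesecke \cite{Ce93,Fr94} along the usual lamination cycle of the Tartar square. The flexibility of open neighbourhoods of this square is known from \cite{MS99}, and the existence of finite flexible sets from \cite{K01,K03}. The rigidity estimate for our examples is a real space counterpart of the bootstrap argument in \cite{RT22}.

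\subsection{Outline of the article}

Section \ref{sec:upper} contains the construction for Theorem \ref{thm:dense}. In Section \ref{sec:aux} we recall the rigidity of $BV$ solutions and collect facts on dyadic cubes. Section \ref{sec:lower} contains the stopping time argument and the proofs of the main results.

Throughout, cubes are open and axis-parallel, and $\ell(R)$ is the side length of $R$. The \emph{$s$-content} of a family $\mathcal R$ of cubes is
\[
|\mathcal R|_s:=\sum_{R\in\mathcal R}\ell(R)^{n-s}.
\]
By scaling, $\|1_R\|_{W^{s,1}(\R^n)}\le C_s\ell(R)^{n-s}$ if $\ell(R)\le1$.

\section{An Upper Bound Construction for Perturbed Tartar Squares}\label{sec:upper}

In this section $n=m=2$. We write $(\xi;\eta)$ for the matrix with rows $\xi$ and $\eta$. The parameters satisfy
\begin{equation}\label{eq:par}
0<\lambda\le2,\qquad 0<\kappa\le\lambda/200,\qquad 0<\mu\le\kappa/10 .
\end{equation}

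\subsection{The wells}

The linear map
\[
SX:=\begin{pmatrix}0&1\\-1&0\end{pmatrix}X\begin{pmatrix}0&1\\1&0\end{pmatrix}
\]
has order four and satisfies $S\diag(a,b)=\diag(b,-a)$. It acts on deformations by rotating the values and exchanging the coordinates, which preserves $Q$. The matrices
\[
A_j:=S^j\diag(1+\lambda,-1),\qquad j=0,\dots,3,
\]
form a Tartar square, which for $\lambda=2$ is the one of \cite{RT22}. Their $(1,1)$-entries differ pairwise by at least $\lambda$, and so do their $(2,2)$-entries. Let $N_j$ be the set of matrices whose entries differ by at most $2\kappa$ from those of $A_j$. Then $\mathcal N:=N_0\cup\dots\cup N_3$ is a union of four disjoint convex wells.

For $i=1,2,3$ we set
\[
\xi^0:=(-1,0),\qquad \xi^\pm:=(1+\lambda,\pm\kappa),\qquad
\zeta_i^\pm:=\xi^\pm+\mu\Big(\xi^\pm-\big(-1,\tfrac{i\kappa}{400}\big)\Big).
\]
Let $\eta_1^+,\eta_2^+,\eta_3^+$ and $\eta_1^-,\eta_2^-,\eta_3^-$ be the vertices of two equilateral triangles with centre $(0,-1)$ and circumradius $\kappa/10$. We choose them so that the six first coordinates are distinct. Our wells are
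\begin{equation}\label{eq:K}
L:=\{(\zeta_i^+;\eta_i^+),\,(\zeta_i^-;\eta_i^-):\ i=1,2,3\},\qquad K:=L\cup SL\cup S^2L\cup S^3L .
\end{equation}

\begin{lem}\label{lem:cluster}
We have $S^jL\subset N_j$, and $K$ has no rank-one connections. A Lipschitz map on $Q$ whose gradient takes values in a single set $S^jL$ is affine.
\end{lem}

\begin{proof}
The inclusion follows from \eqref{eq:par}. The difference of two matrices from different sets $N_j$ has diagonal entries of modulus at least $\lambda-4\kappa$ and off-diagonal entries of modulus at most $4\kappa$, so it is invertible. The matrices in $L$ have the same $(1,1)$-entry, distinct $(1,2)$-entries and distinct $(2,1)$-entries. Hence their differences are invertible too.

Let $\nabla u\in L$. Then $\p_1u_1$ is constant, so $\p_2u_1$ depends only on $x_2$. This entry determines the well, so $\nabla u$ depends only on $x_2$. Therefore $\p_2\p_1u_2=\p_1\p_2u_2=0$, and $\p_1u_2$ is constant. This entry also determines the well. The other sets $S^jL$ follow by symmetry.
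\end{proof}

\subsection{Fillings and pyramids}

A \emph{filling} of an open set is a countable family of disjoint open subsets which covers it up to a null set. Fix $s\in(0,1)$.

Let $D$ be an open convex set contained in a rectangle, of any orientation, with sides $w\le H$. The maximal dyadic squares in $D$ fill $D$ and have sides at most $w$. Those of side $\ell$ lie within distance $3\ell$ of $\p D$, so there are at most $CH/\ell$ of them. Hence this filling $\mathcal R$ satisfies
\begin{equation}\label{eq:whitney}
|\mathcal R|_s\le C_s\,H\,w^{1-s}.
\end{equation}
Given a triangle $T$, we can apply this after an affine change of variables which maps $T$ to one half of the unit square. In this way every square is filled by triangles $x_k+r_kT$, where $r_k\in\R\setminus\{0\}$ and $\sum_k|r_k|^{2-s}<\infty$.

Suppose that $\xi=\sum_{l=1}^3t_l\xi_l$ lies in the interior of the triangle with vertices $\xi_l\in\R^2$, with barycentric coordinates $t_l$. For a height $h>0$ consider the pyramid
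\[
\phi(x):=\min_l\big(h+(\xi_l-\xi)\cdot x\big)\qquad\text{on the triangle }T:=\{\phi>0\}.
\]
The triangle $T$ consists of three triangles $T_l$ with apex $0$, on which $\xi+\nabla\phi=\xi_l$. Since $\int_T\nabla\phi=0$, we have $|T_l|=t_l|T|$.

Assume that one component of a map has gradient $\xi$ on a square. We fill the square by triangles $x_k+r_kT$ and add $r_k\phi((x-x_k)/r_k)$ to this component on each of them. The new map is Lipschitz and has the same boundary values. Its other component is unchanged. Finally, we fill each triangle $x_k+r_kT_l$ by squares as in \eqref{eq:whitney}. We call this operation \emph{splitting $\xi$ into $\xi_1,\xi_2,\xi_3$}. The resulting squares have finite $s$-content, with a bound which is locally uniform in $\xi$.

\subsection{One order of lamination}

The construction cycles through neighbourhoods of the four matrices $\diag(\pm1,\pm1)$. We define
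\[
\mathcal U_0:=\Big\{(\xi;\eta):\ |\xi-(1,0)|\le\tfrac{\kappa}{10},\ |\eta-(0,-1)|\le\tfrac\kappa{100}\Big\},\qquad \mathcal U:=\bigcup_{j=0}^3S^j\mathcal U_0 ,
\]
and note that
\[
S\,\mathcal U_0=\Big\{(\xi;\eta):\ |\xi-(-1,0)|\le\tfrac{\kappa}{100},\ |\eta-(0,-1)|\le\tfrac\kappa{10}\Big\}.
\]

\begin{lem}\label{lem:step}
Let $s\in(0,1)$, and let $\mu$ be small enough depending on $s,\lambda,\kappa$. For every $F\in\mathcal U$ there are a Lipschitz map $u$ with $u=Fx$ on $\p Q$ and a filling $\mathcal R\cup\mathcal R'$ of $Q$ by squares with the following properties. The gradient of $u$ is constant on each square. It lies in $\mathcal U$ on the squares of $\mathcal R$ and in $K$ on those of $\mathcal R'$. Moreover,
\[
\sum_{R\in\mathcal R}|R|\le\frac23,\qquad |\mathcal R|_s\le C_s\,\lambda\,\kappa^{-s},\qquad |\mathcal R'|_s\le C(s,\lambda,\kappa),
\]
where $C_s$ depends only on $s$.
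\end{lem}

\begin{proof}
By symmetry we may assume $F=(\xi;\eta)\in\mathcal U_0$.

\emph{Step 1: The laminate.}
We split $\xi$ into $\xi^0,\xi^+,\xi^-$ with height $h=\kappa$. The weight $t_0$ of $\xi^0$ satisfies $|(2+\lambda)t_0-\lambda|\le\kappa/10$, so $0<t_0<0.51$. As $(1-t_0)\kappa>\kappa/10$, the other two weights are positive as well. Note that $(\xi^0;\eta)\in S\,\mathcal U_0$.

We use the coordinates $y=(\lambda x_1/\kappa,x_2)$ and put $z:=\kappa^{-1}((1,0)-\xi)\cdot x$. Then $|z|\le(|y_1|+|y_2|)/10$ and
\[
T=\Big\{|y_2|<1+z+y_1,\quad y_1<\tfrac\lambda2(1+z)\Big\}.
\]
On $T$ we find in turn that $1+z>0$, $|y_1|<1+z$, $|y_2|<2(1+z)$ and $1+z<3/2$. Also, $T$ contains the disc of radius $1/10$ around $y=(-1/2,0)$. So $T$ is uniformly non-degenerate in these coordinates, while $Q$ is a rectangle with sides $\lambda/\kappa$ and $1$. By \eqref{eq:whitney}, the square $Q$ is filled by triangles $x_k+r_kT$ with $\sum_k|r_k|^{2-s}\le C_s\lambda/\kappa$.

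On the part of $T$ belonging to $\xi^0$ we have $(2+\lambda)x_1\ge\kappa|x_2|$ and $x_1<\kappa(1+z)/2$. This part therefore lies in $[0,\kappa]\times[-3,3]$. Using \eqref{eq:whitney} again, the squares carrying the gradient $(\xi^0;\eta)$ have $s$-content at most
\[
C_s\,\frac\lambda\kappa\,\kappa^{1-s}=C_s\lambda\kappa^{-s}.
\]
Their total area is $t_0$. We put them into $\mathcal R$.

\emph{Step 2: Adjusting the second row.}
On the squares with gradient $(\xi^\pm;\eta)$ we split $\eta$ into $\eta_1^\pm,\eta_2^\pm,\eta_3^\pm$. This is possible because these triangles have inradius $\kappa/20$. The resulting squares have $s$-content at most $C(s,\lambda,\kappa)$, independently of $F$ and $\mu$.

\emph{Step 3: Reaching the wells.}
On the squares with gradient $(\xi^\pm;\eta_i^\pm)$ we split $\xi^\pm$ into
\[
\zeta_i^\pm,\qquad \xi_1:=(-1,\kappa/100),\qquad \xi_2:=(-1,-\kappa/100),
\]
with height $h=\mu$. Write $\zeta_i^\pm-\xi^\pm=\mu b$ and $\xi_l-\xi^\pm=b_l$. The vectors $b,b_1,b_2$ do not depend on $\mu$, and $-b$ is a strict convex combination of the linearly independent vectors $b_1,b_2$. Hence the splitting is admissible, and
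\[
T=\{b\cdot x>-1,\ b_1\cdot x>-\mu,\ b_2\cdot x>-\mu\}
\]
converges to a non-degenerate triangle as $\mu\to0$.

The part of $T$ belonging to $\xi_l$ lies in the strip $\{-\mu\le b_l\cdot x\le0\}$. By \eqref{eq:whitney}, the squares with gradients $(\xi_l;\eta_i^\pm)$ have $s$-content at most $C(s,\lambda,\kappa)\mu^{1-s}$. Their total area is at most $\mu$, and their gradients lie in $S\,\mathcal U_0$. We add them to $\mathcal R$. The remaining squares have gradients in $L$ and $s$-content at most $C(s,\lambda,\kappa)$. They form $\mathcal R'$. The claim follows for small $\mu$.
\end{proof}

\subsection{Iteration}

Let $V$ be the open triangle with vertices $(1+\frac\kappa{200},0)$ and $(-1-\frac\kappa{200},\pm\frac\kappa{200})$, and let $V'$ be its image under the exchange of coordinates. The open set
\[
\mathcal V:=\{(\xi;\eta):\ \xi\in V,\ \eta\in V'\}
\]
is disjoint from $\mathcal N$ and contains all $\diag(a,b)$ with $|a|,|b|\le1$.

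\begin{prop}\label{prop:flex}
Let $s\in(0,1)$, and assume one of the following:
\begin{itemize}
\item[(a)] $C_s\lambda\kappa^{-s}<1$;
\item[(b)] $\lambda=2$ and $s\le c\,|\log\kappa|^{-1}$, where $c$ is a small universal constant.
\end{itemize}
Let $K$ be given by \eqref{eq:K} with $\mu$ small. Then for every $F\in\mathcal V$ there are infinitely many exact solutions with $u=Fx$ on $\p Q$ and $\chi\in W^{s,1}(Q)$.
\end{prop}

\begin{proof}
In case (a), Lemma \ref{lem:step} gives $|\mathcal R|_s\le\gamma$ with $\gamma<1$. In case (b) we apply the lemma with the exponent $1/2$. Then $|\mathcal R'|_s\le|\mathcal R'|_{1/2}$, and Hölder's inequality gives
\[
|\mathcal R|_s\le(2/3)^{1-2s}|\mathcal R|_{1/2}^{2s}\le\tfrac23(C/\kappa)^s=:\gamma<1 .
\]

Starting from $Fx$, we split the first row into the vertices of $V$, and then the second row into those of $V'$. This fills $Q$ by squares of finite $s$-content on which the gradient lies in $\mathcal U$. We insert a rescaled map from Lemma \ref{lem:step} into each of them, and repeat this on all new squares with gradient in $\mathcal U$.

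After $k$ rounds the unfinished squares have area at most $(2/3)^k$ and $s$-content at most $C\gamma^k$. All gradients are uniformly bounded. The maps therefore converge in $W^{1,1}$ to an exact solution with the required boundary values. Each of its phases is a disjoint union of squares with $s$-content at most $C\sum_k\gamma^k$, so $\chi\in W^{s,1}(Q)$.

Tiling $Q$ by rescaled copies gives solutions which converge uniformly to $Fx$. Since $F\notin K$, there are infinitely many of them.
\end{proof}

\section{Qualitative Rigidity and Auxiliary Results on Dyadic Cubes}\label{sec:aux}

We return to a general set $K=K_1\cup\dots\cup K_N\subset\R^{m\times n}$.

\subsection{Compactness and rigidity in $BV$}

For each well and each rectangular box $D$ we have
\begin{equation}\label{eq:mean}
\dist^2\Big(\fint_D\nabla u\,dx,\,K_j\Big)\le C_D\fint_D\dist^2(\nabla u,K_j)\,dx\qquad\text{for all }u\in H^1(D;\R^m).
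\end{equation}
For convex wells this is Jensen's inequality. For $SO(n)U$ it follows, after a linear change of variables, from the estimate
\[
\min_{O\in SO(n)}\|\nabla v-O\|_{L^2}\le C\|\dist(\nabla v,SO(n))\|_{L^2},
\]
which holds on bounded Lipschitz domains \cite{FJM02}.

\begin{lem}\label{lem:compact}
Suppose that, on a box $D$, we have $E_{el}(u_i,\chi^i)\to0$ and $\chi^i\to\chi$ in $L^1$. Then $\chi$ is the phase indicator of an exact solution on $D$.
\end{lem}

\begin{proof}
Up to constants and a subsequence, $u_i\rightharpoonup u$ in $H^1$. Since $K$ is bounded,
\[
\int_D\chi_j\dist^2(\nabla u_i,K_j)\,dx\le2E_{el}(u_i,\chi^i)+C|\{\chi^i\ne\chi\}|\to0 .
\]
Let $f_j$ be the quasiconvex envelope of $\dist^2(\cdot,K_j)$. By \eqref{eq:mean} it vanishes only on $K_j$. Integrals of non-negative quasiconvex Carathéodory integrands with quadratic growth are weakly lower semicontinuous in $H^1$ \cite{AF84}. Hence $\int_D\chi_jf_j(\nabla u)\,dx=0$ for each $j$.
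\end{proof}

The second statement of the next lemma is well known.

\begin{lem}\label{lem:flat}
Assume that $K$ has no rank-one connections.
\begin{itemize}
\item[(a)] There is $\delta>0$ such that no exact solution has two different phases with volume fractions above $1-\delta$ in two congruent cubes sharing a face.
\item[(b)] Every exact solution with $\chi\in BV(Q)$ is trivial.
\end{itemize}
\end{lem}

\begin{proof}
We first exclude a flat interface with normal $\nu$ between phases $i\ne j$. Consider boxes of thickness $t$ on its two sides, with a common base. By \eqref{eq:mean}, the means of $\nabla u$ over these boxes lie in $K_i$ and $K_j$. Their tangential parts have the same limit as $t\to0$, by the divergence theorem and the continuity of $u$. So there are $A\in K_i$ and $B\in K_j$ with $A-B=a\otimes\nu$, a contradiction.

If (a) failed for every $\delta$, rescaling and Lemma \ref{lem:compact} would produce a flat interface. For (b), recall that a non-constant $BV$ partition has a point lying in the reduced boundaries of two phases \cite[Theorem 4.17]{AFP00}. Blowing up at this point and using Lemma \ref{lem:compact} again gives a flat interface.
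\end{proof}

From now on we assume that $K$ has no rank-one connections, and we fix $\delta\le2^{-n-1}$ as in Lemma \ref{lem:flat}(a).

\subsection{Mixed cubes}

Let $\mathcal D_k$ be the family of dyadic subcubes of $Q$ with side $2^{-k}$. For a phase indicator $\chi$ we set
\[
\omega_k(\chi):=\sum_{R\in\mathcal D_k}\min_j|R\cap\{\chi_j=0\}| .
\]
Choosing a minimizing phase on each cube defines a phase indicator $\chi^{(k)}$ with $|\{\chi^{(k)}\ne\chi\}|=\omega_k(\chi)$. The quantity $\omega_k(\chi)$ is non-increasing in $k$ and continuous in $\chi\in L^1$.

We call a dyadic cube $R$ \emph{mixed} if $\min_j|R\cap\{\chi_j=0\}|\ge\delta|R|$. Otherwise $R$ has a \emph{dominant} phase, whose volume fraction exceeds $1-\delta$. Clearly
\begin{equation}\label{eq:count}
\#\{R\in\mathcal D_k:\ R\text{ is mixed}\}\le\delta^{-1}2^{nk}\omega_k(\chi).
\end{equation}
Let $\mathcal F_k$ consist of the maximal cubes among the mixed cubes of side at most $2^{-k}$. They are pairwise disjoint.

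\begin{lem}\label{lem:cover}
On each $R\in\mathcal D_k$, the indicator $\chi$ is a.e.\ constant outside the cubes of $\mathcal F_k$. In particular, $\omega_k(\chi)\le\sum_{R\in\mathcal F_k}|R|$.
\end{lem}

\begin{proof}
The dominant phase of an unmixed cube has volume fraction above $1-2^n\delta\ge1/2$ in each of its dyadic children. So the dominant phase cannot change along a chain of consecutive unmixed cubes. The claim follows from Lebesgue's differentiation theorem.
\end{proof}

Part (b) of the following lemma is a version of the argument in \cite{RTZ19}.

\begin{lem}\label{lem:besov}
Let $s\in(0,1)$.
\begin{itemize}
\item[(a)] If $\chi\in W^{s,1}(Q)$, then $\omega_k(\chi)\le C2^{-sk}$ for all $k$.
\item[(b)] If $\omega_k(\chi)\le C2^{-sk}$ for all $k$, then $\chi\in W^{s',1}(Q)$ for all $s'<s$. If in addition $\chi$ belongs to an exact solution $u$, then
\[
E_\epsilon(u,\chi^{(k)})\le C'\epsilon^s\qquad\text{for }2^{-k-1}<\epsilon\le2^{-k}.
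\]
\item[(c)] If $\limsup_i\omega_k(\chi^i)\le2^{-sk}$ for each $k$, then a subsequence of $(\chi^i)$ converges in $L^1$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), sum the following inequality over $R\in\mathcal D_k$:
\[
\min_j|R\cap\{\chi_j=0\}|\le\frac1{|R|}\int_R\int_R|\chi(x)-\chi(y)|\,dx\,dy\le C\ell(R)^s\int_R\int_R\frac{|\chi(x)-\chi(y)|}{|x-y|^{n+s}}\,dx\,dy .
\]

For (b), note that $\chi^{(l+1)}-\chi^{(l)}$ is constant on the cubes of $\mathcal D_{l+1}$ and non-zero on at most $C2^{(n-s)l}$ of them. So its $W^{s',1}$ norm is at most $C2^{(s'-s)l}$, and its total variation is at most $C2^{(1-s)l}$. Summing over $l$ gives $\chi\in W^{s',1}$ and $E_{surf}(\chi^{(k)})\le C2^{(1-s)k}$. Finally, $E_{el}(u,\chi^{(k)})\le C\omega_k(\chi)$.

Part (c) follows by a diagonal argument, since only finitely many phase indicators are constant on all cubes of $\mathcal D_k$.
\end{proof}

\section{A Stopping Time Argument and the Proofs of the Main Results}\label{sec:lower}

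The idea is to search for a mixed cube in which $\chi$ has regularity $s$ at \emph{all} smaller scales, with a fixed constant. A mixed cube without this property can be replaced by smaller mixed cubes of larger total $s$-content. If the search continues down to the scale $\epsilon$, it has found a large amount of surface energy. If it stops, the rescaled indicator lies in a compact set. Then either the cube carries a definite amount of elastic energy, or there is a non-trivial exact solution of regularity $s$.

\subsection{The stopping time argument}

For a dyadic cube $R=x_R+\ell Q$ we set $\chi_R(x):=\chi(x_R+\ell x)$ and $u_R(x):=\ell^{-1}u(x_R+\ell x)$. We call $R$ \emph{$s$-regular} for $\chi$ if
\[
R\text{ is mixed}\quad\text{and}\quad\omega_k(\chi_R)\le2^{-sk}\ \text{ for all }k\ge1 .
\]
We define
\[
e(s):=\inf\{E_{el}(u,\chi):\ u\in H^1(Q;\R^m),\ Q\text{ is $s$-regular for }\chi\}.
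\]

\begin{prop}\label{prop:stop}
Let $s\in(0,1)$ and $e(s)>0$. Then for all $u$, $\chi$ and $\epsilon\in(0,1]$,
\[
\min_j|\{\chi_j=0\}|\le C\big(1+e(s)^{-1}\big)\,\epsilon^{-s}E_\epsilon(u,\chi).
\]
\end{prop}

\begin{proof}
\emph{Step 1: Refinement.}
Let $R$ be mixed but not $s$-regular. Then $\omega_k(\chi_R)>2^{-sk}$ for some $k\ge1$. By Lemma \ref{lem:cover}, there is a finite disjoint family $\mathcal G(R)$ of mixed subcubes of $R$ with
\begin{equation}\label{eq:children}
\ell(R')\le2^{-k}\ell(R)\ \text{ for all }R'\in\mathcal G(R),\qquad \sum_{R'\in\mathcal G(R)}|R'|>2^{-sk}|R| .
\end{equation}
Consequently $|\mathcal G(R)|_s\ge\ell(R)^{n-s}$.

\emph{Step 2: Stopping.}
We start from the family $\mathcal F_0$. By Lemma \ref{lem:cover},
\[
\min_j|\{\chi_j=0\}|=\omega_0(\chi)\le|\mathcal F_0|_s .
\]
In each round we replace every cube $R$ which has $\ell(R)>\epsilon$ and is not $s$-regular by $\mathcal G(R)$. Each replacement at least halves the side length, so this ends after finitely many rounds. We obtain a disjoint family $\mathcal R$ of mixed cubes with $|\mathcal R|_s\ge|\mathcal F_0|_s$, each of which is $s$-regular or has side at most $\epsilon$.

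\emph{Step 3: Energy.}
Let $R\in\mathcal R$ and $\ell=\ell(R)$. As $R$ is mixed, the Poincaré inequality gives $\sum_j|D\chi_j|(R)\ge c\,\ell^{n-1}$. So if $\ell\le\epsilon$, then
\[
\ell^{n-s}\le\epsilon^{1-s}\ell^{n-1}\le C\epsilon^{1-s}\sum_j|D\chi_j|(R).
\]
If $\ell>\epsilon$, then $E_{el}(u_R,\chi_R)\ge e(s)$, and hence
\[
\ell^{n-s}\le\epsilon^{-s}\ell^n\le\frac{\epsilon^{-s}}{e(s)}\sum_j\int_R\chi_j\dist^2(\nabla u,K_j)\,dx .
\]
Summing over $\mathcal R$ proves the claim.
\end{proof}

\begin{prop}\label{prop:crit}
Let $\sigma=\sigma(K)$.
\begin{itemize}
\item[(a)] We have $e(s)>0$ for all $s\in(\sigma,1)$.
\item[(b)] If $\sigma>0$, there is an exact solution for which $Q$ is $\sigma$-regular.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that $e(s)=0$. Lemmas \ref{lem:besov}(c) and \ref{lem:compact} give an exact solution for which $Q$ is $s$-regular. It is non-trivial, and by Lemma \ref{lem:besov}(b) its indicator lies in $W^{s',1}$ for all $s'<s$. Thus $s\le\sigma$, which proves (a).

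Now let $0<s<\sigma$. There is a non-trivial exact solution $u$ with $\chi\in W^{s',1}$ for some $s'>s$. By Lemma \ref{lem:besov}, for $\epsilon=2^{-k}$ and $k\to\infty$ we have
\[
\epsilon^{-s}E_\epsilon(u,\chi^{(k)})\le C\epsilon^{s'-s}\to0,\qquad \omega_0(\chi^{(k)})\to\omega_0(\chi)>0 .
\]
Proposition \ref{prop:stop} then forces $e(s)=0$.

We can therefore choose $s_i\uparrow\sigma$ and pairs $(u_i,\chi^i)$ such that $E_{el}(u_i,\chi^i)\to0$ and $Q$ is $s_i$-regular for $\chi^i$. Lemmas \ref{lem:besov}(c) and \ref{lem:compact} give an exact solution with $\omega_0\ge\delta$ and $\omega_k\le2^{-\sigma k}$ for all $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of (i)]
A rank-one connection gives an exact solution with a single flat interface, so $\sigma=1$ in that case.

Suppose that there are no rank-one connections and that $\sigma=1$. Let $\chi$ belong to the solution from Proposition \ref{prop:crit}(b). By \eqref{eq:count}, at most $\delta^{-1}2^{(n-1)k}$ cubes of $\mathcal D_k$ are mixed. By Lemma \ref{lem:flat}(a), the indicator $\chi^{(k)}$ can jump only across faces of these cubes. Hence $E_{surf}(\chi^{(k)})\le C$ for all $k$, and so $\chi\in BV(Q)$. Since $Q$ is mixed, this contradicts Lemma \ref{lem:flat}(b).
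\end{proof}

\begin{proof}[Proof of (ii)]
Let $\int_Q\nabla u\,dx=F$, and let $j$ minimize $|\{\chi_j=0\}|$. By \eqref{eq:mean} and Propositions \ref{prop:stop} and \ref{prop:crit}(a),
\[
\dist^2(F,K)\le C\int_Q\dist^2(\nabla u,K_j)\,dx\le C\big(E_{el}(u,\chi)+|\{\chi_j=0\}|\big)\le C_s\,\epsilon^{-s}E_\epsilon(u,\chi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of (iii)]
Let $u$ be the solution from Proposition \ref{prop:crit}(b). By Lemma \ref{lem:besov}(b), it has the stated regularity and satisfies $\inf_\chi E_\epsilon(u,\chi)\le C\epsilon^\sigma$. Both properties persist, with different constants, when $u$ is restricted to a subcube and rescaled.

It remains to find a subcube on which the mean of $\nabla u$ lies outside $K$. This mean depends continuously on the subcube, and the set of all subcubes is connected. If all means lay in $K$, they would lie in a single well. Then $u$ would be trivial by Lebesgue's theorem, which it is not.
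\end{proof}

\begin{proof}[Proof of (iv)]
\emph{Step 1: The lower bound.}
Fix $s\in(\sigma,1)$ and put $d:=n-s$. We claim that there is $k_0$ such that every exact solution for which $Q$ is mixed has $\omega_k>2^{-sk}$ for some $1\le k\le k_0$. Otherwise Lemmas \ref{lem:besov}(c) and \ref{lem:compact} would give an exact solution for which $Q$ is $s$-regular, contradicting $e(s)>0$.

Now consider a non-trivial exact solution. By Lemma \ref{lem:cover} it has a mixed cube $R_0$. By the claim, each of its mixed cubes $R$ has a family $\mathcal G(R)$ as in \eqref{eq:children} with $k\le k_0$. We give $R_0$ the mass $\ell(R_0)^d$. Recursively, we distribute the mass of each selected cube $R$ uniformly over the union of $\mathcal G(R)$.

Suppose that $R$ has mass at most $\ell(R)^d$, and let $R'\subset R$ be dyadic. If $\ell(R')\le2^{-k}\ell(R)$, then after this redistribution the mass of $R'$ is at most
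\[
\ell(R)^d\,2^{sk}\,|R'|/|R|\le\ell(R')^d .
\]
This applies in particular to the cubes of $\mathcal G(R)$, so the recursion continues. If $R'$ is larger, its mass is at most $2^{nk_0}\ell(R')^d$. Later steps change the mass of $R'$ only if $R'$ is strictly contained in a cube of $\mathcal G(R)$.

The weak limit $\mathfrak m$ of these measures is therefore non-zero and satisfies $\mathfrak m(B_r(x))\le Cr^d$. As $d>n-1$, we have $\mathfrak m(\p Q)=0$. Every point of $Q$ in the support of $\mathfrak m$ lies in the closure of arbitrarily small mixed cubes, and hence in $\p_*\chi$. By the mass distribution principle, $\p_*\chi$ has dimension at least $n-s$. Now let $s\downarrow\sigma$.

\emph{Step 2: The upper bound.}
Let $\chi\in W^{s,1}(Q)$ and $n-s<t<n$. The function
\[
G(x):=\int_Q\frac{|\chi(x)-\chi(y)|}{|x-y|^{n+s}}\,dy
\]
is integrable. Hence $\int_{B_r(x)}G=o(r^t)$ for $\mathcal H^t$-a.e.\ $x\in Q$, see \cite[Section 2.4.3]{EG92}. At such a point, the mean oscillation of $\chi$ on $B_r(x)$ is at most $Cr^{t+s-n}$. This is summable over dyadic radii, so one phase has density one at $x$. Thus $\p_*\chi$ has dimension at most $n-s$. For $u_*$ this holds with every $s<\sigma$.
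\end{proof}

\subsection{Application to perturbed Tartar squares and proof of Theorem \ref{thm:dense}}

We return to the notation of Section \ref{sec:upper}. By Theorem \ref{thm:main}, lower energy bounds now only require an analysis of exact solutions.

\begin{prop}\label{prop:rigid}
There is a universal constant $C_0$ such that, under \eqref{eq:par},
\[
\sigma(K)\le\sigma(\mathcal N)\le\frac{\log(C_0/\lambda)}{\log(1/\kappa)} .
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:cluster}, a non-affine solution for $K$ is a non-trivial solution for $\mathcal N$. This gives the first inequality.

For the second, define $s$ by $\lambda\kappa^{-s}=C_0$. We may assume $s<1$. Let $u$ be a non-trivial exact solution for $\mathcal N$, with four-phase indicator $\chi$. In this proof we define mixed squares using $\delta=1/8$, for which \eqref{eq:count} and Lemma \ref{lem:cover} remain valid. We claim:
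\begin{equation}\label{eq:claim}
\begin{gathered}
\text{every mixed square $R$ contains a disjoint family}\\
\text{of smaller mixed squares with $s$-content at least }\ell(R)^{2-s}.
\end{gathered}
\end{equation}
Iterating \eqref{eq:claim} shows that the family of all mixed squares has infinite $s$-content. By \eqref{eq:count} and Lemma \ref{lem:besov}(a), this excludes $\chi\in W^{s',1}$ for $s'>s$, as required.

To prove \eqref{eq:claim}, we rescale so that $R=Q$. Choose $h=2^{-k}\in[32\kappa/\lambda,64\kappa/\lambda)$, and note that $k\ge1$. Let $B$ be the union of the squares of $\mathcal F_k$. We show that $|\mathcal F_k|_s\ge1$.

\emph{Step 1: Propagation along rows and columns.}
We call $R\in\mathcal D_k$ \emph{good} if a set of positive measure of its horizontal sections $I$ satisfies $\mathcal H^1(I\cap B)\le\lambda h/100$, and the same holds for its vertical sections. Otherwise $R$ is \emph{bad}. By Lemma \ref{lem:cover}, a good square carries a single phase $j(R)$ outside $B$.

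On almost every horizontal section as above, the mean of $\p_1u_1$ differs from the $(1,1)$-entry of $A_{j(R)}$ by at most $2\kappa+7\lambda/100\le\lambda/10$. On the other hand, $|\p_2u_1|\le2\kappa$. So the means of $\p_1u_1$ over any two horizontal sections in the same column differ by at most $4\kappa/h\le\lambda/8$. The $(1,1)$-entries of the $A_j$ are at least $\lambda$ apart, and hence all good squares in a column have the same phase. The same argument for $u_2$ applies to rows.

Let $b$ be the proportion of bad squares, and choose a row in which their proportion is at most $b$. The columns through the good squares of this row cover an area of at least $1-b$. All good squares in these columns have the same phase. As $Q$ is mixed, we obtain
\[
\tfrac18\le\omega_0(\chi)\le2b+|B| .
\]

\emph{Step 2: The content.}
If $|B|\ge1/16$, then $|\mathcal F_k|_s\ge h^{-s}/16$. Otherwise $b\ge1/32$. Let $R$ be bad, say because of its horizontal sections. Since $t\mapsto t^{1-s}$ is subadditive, almost every horizontal section $I$ of $R$ satisfies
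\[
\sum_{R'\in\mathcal F_k,\ R'\cap I\ne\emptyset}\ell(R')^{1-s}\ge(\lambda h/100)^{1-s}.
\]
Integrating over the sections, the squares of $\mathcal F_k$ inside $R$ have $s$-content at least $h(\lambda h/100)^{1-s}$. There are at least $h^{-2}/32$ bad squares. In both cases, therefore,
\[
|\mathcal F_k|_s\ge c\,\lambda^{1-s}h^{-s}\ge c'\lambda\kappa^{-s}=c'C_0
\]
with universal constants $c,c'>0$. This is at least one if $C_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Let $\theta:=(\alpha+\beta)/2$ and $\lambda:=\kappa^\theta$. For small $\kappa$ we have $\kappa\le\lambda/200$,
\[
C_\alpha\lambda\kappa^{-\alpha}<1\qquad\text{and}\qquad \frac{\log(C_0/\lambda)}{\log(1/\kappa)}<\beta .
\]
We choose $\mu$ according to Proposition \ref{prop:flex} with $s=\alpha$, and define $K$ by \eqref{eq:K}. Then Proposition \ref{prop:flex} gives (ii) and $\sigma(K)\ge\alpha$. Proposition \ref{prop:rigid} gives $\sigma(K)<\beta$, and hence (i). The lower bound in (iii) is Theorem \ref{thm:main}(ii). The upper bound follows by applying Lemma \ref{lem:besov}(a) and (b) to a solution from (ii).
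\end{proof}

\subsection{Proof of Corollary \ref{cor:main}}

\begin{proof}
(a) The set in question is $\mathcal N$ with $\lambda=2$. Apply Propositions \ref{prop:flex}(b) and \ref{prop:rigid}.

\smallskip
(b) Let $K'$ be a set from Theorem \ref{thm:dense} for the given $\alpha$. For $A=(\xi;\eta)\in K'$ and a row vector $\zeta\in\R^2$ we set
\[
U_A:=\begin{pmatrix}\zeta+\xi&0\\ \zeta^\perp&0\\ \eta&1\end{pmatrix}\in\R^{3\times3},\qquad \zeta^\perp:=(-\zeta_2,\zeta_1).
\]
We take $\zeta$ so large that all $\det U_A$ are positive. We also require that $2\zeta+\xi+\xi'$ is not parallel to $\eta-\eta'$ for any two distinct matrices $A=(\xi;\eta)$ and $A'=(\xi';\eta')$ in $K'$. This excludes only finitely many lines.

Write $x=(\bar x,x_3)$. Since $A-A'$ is invertible, the functions
\[
z_1:=(\xi-\xi')\cdot\bar x,\qquad z_2:=(\eta-\eta')\cdot\bar x,\qquad z_3:=(\eta+\eta')\cdot\bar x+2x_3
\]
are linear coordinates on $\R^3$. By the choice of $\zeta$, we have $(2\zeta+\xi+\xi')\cdot\bar x=az_1+bz_2$ with $a\ne0$. Hence the quadratic form
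\[
|U_Ax|^2-|U_{A'}x|^2=z_1(az_1+bz_2)+z_2z_3
\]
is non-degenerate and cannot vanish on a plane. So the wells $SO(3)U_A$ are disjoint and have no rank-one connections. Theorem \ref{thm:main}(i) gives $\sigma<1$.

If $u$ is an exact solution for $K'$, then
\[
x\mapsto\big(\zeta\cdot\bar x+u_1(\bar x),\ \zeta^\perp\cdot\bar x,\ x_3+u_2(\bar x)\big)
\]
is an exact solution for the new wells, with phase indicator $\chi(\bar x)$. Thus $\sigma\ge\alpha$.

\smallskip
(c) Let $K^{(i)}$ be the sets constructed for Theorem \ref{thm:dense} with $\beta=\theta$ and $\alpha_i\uparrow\theta$. They lie in a fixed ball. For a large constant $M$ we set
\[
K:=\bigcup_{i\geq1}\big(K^{(i)}+iM\,\mathrm{Id}\big).
\]
Non-affine solutions exist for all $sp<\theta$ by Theorem \ref{thm:dense}(ii).

Conversely, let $u$ be a Lipschitz solution. Then $\dist(\nabla u,\R\,\mathrm{Id})\le C$. Rotating the values of $u$ by $\pi/2$ turns $\R\,\mathrm{Id}$ into the skew matrices. Korn's inequality thus bounds the mean oscillation of $\nabla u$ on every square, independently of $M$. So all means of $\nabla u$ over squares lie within a fixed distance of $K$. For large $M$, connectedness shows that they all lie near the same set $K^{(i)}+iM\,\mathrm{Id}$. By Lebesgue's theorem, $\nabla u$ takes its values in this set. If $\nabla u\in W^{s,p}$ with $sp\ge\theta$, then $u$ is affine by Theorem \ref{thm:dense}(i).
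\end{proof}

\end{document}
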